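\documentclass{amsproc}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bfg}{\mathbf{g}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Parametrices for Operators of Toeplitz Type]{A Short Parametrix Construction\\ for Operators of Toeplitz Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L^\star$ be an algebra of abstract pseudodifferential operators that is closed under adjoints, and let $A=P_1AP_0$ with projections $P_0,P_1\in L^\star$, not necessarily orthogonal. Seiler proved that if ellipticity in $L^\star$ is characterized by the Fredholm property, or by principal symbols, then the same holds for $A$ acting between the ranges of the projections. We give a shorter proof. It rests on the observation that $P_0A^*P_1$ is Fredholm, or invertible, between these ranges whenever $A$ is. Spectral invariance and parameter-dependent operators are covered as well. The argument also yields a necessary and sufficient condition for ellipticity in algebras without adjoints.
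\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In a well-behaved pseudodifferential calculus, an operator has a parametrix exactly when it is Fredholm, and exactly when its principal symbols are invertible. Some problems, however, are Fredholm only after the Sobolev spaces have been replaced by ranges of projections. The Atiyah-Patodi-Singer problem is the standard example. To include it, Schulze \cite{Schu} enlarged Boutet de Monvel's algebra \cite{Bout} by operators
\begin{equation}\label{eq:intro}
 A=P_1AP_0:\;\im P_0\lra\im P_1,\qquad P_j^2=P_j.
\end{equation}
Non-orthogonal projections occur naturally here, because conjugation with a reduction of orders does not preserve orthogonality.

Seiler \cite{Seil1} considered the operators \eqref{eq:intro} over an abstract algebra $L^\star$ closed under adjoints. They form the \emph{Toeplitz subalgebra} $T^\star$. His main result has two parts, Theorems 3.7 and 3.12 of \cite{Seil1}:
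\begin{itemize}
 \item[$(1)$] \emph{Fredholm property}: If smoothing operators are compact and every Fredholm operator in $L^\star$ has a parametrix in $L^\star$, the same is true of $T^\star$.
 \item[$(2)$] \emph{Principal symbols}: If ellipticity in $L^\star$ amounts to the invertibility of principal symbols, ellipticity in $T^\star$ amounts to their invertibility between the ranges of the symbols of $P_0$ and $P_1$.
\end{itemize}
The theory was carried further to parameter-dependent operators in \cite{Seil2}, \cite{Seil3} and to complexes in \cite{ScSe}.

The proof in \cite{Seil1} has two stages. First the column $T=(A,1-P_0)^t$ is shown to be upper semi-Fredholm. By a lemma on such operators $T^*T$ is Fredholm, and this gives a left-parametrix. Then the dual of $\im P_j$ is identified with $\im P_j^*$, the first stage is repeated for $A^*$ and the projections $P_1^*,P_0^*$, and the result is brought back by taking adjoints. The more recent proof of \cite[Theorem 6.3]{Seil3} also passes through a semi-Fredholm operator.

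In this paper we prove $(1)$ and $(2)$ in full generality without semi-Fredholm operators, without dual spaces, and without changing the projections. We observe that if \eqref{eq:intro} is Fredholm, then so is
 $$A^\sharp:=P_0A^*P_1:\;\im P_1\lra\im P_0.$$
Consequently the block-diagonal operators $A^\sharp A+1-P_0$ and $AA^\sharp+1-P_1$ are Fredholm on the full spaces, and their parametrices give a left- and a right-parametrix of $A$ at once. The same observation for isomorphisms settles $(2)$. All the work is in Lemmas \ref{lem:hilbert} and \ref{lem:alg}. We never take the adjoint of a remainder, so we do not need the smoothing operators to be stable under adjoints. This property holds in the usual calculi and is used tacitly at the end of the proof in \cite{Seil1}.

Adding $1-P$ to an operator on $\im P$ is a classical device in the theory of Toeplitz and Wiener-Hopf operators, cf.\ \cite[Section 4]{Cama}. For orthogonal projections we have $A^\sharp=A^*$, and our argument becomes the familiar passage to $A^*A$ and $AA^*$. A reduction of this kind to two operators is used, for instance, by Baldare, Nazaikinskii, Savin and Schrohe \cite{BNSS}. Invertible elements of a similar shape characterize generalized invertibility in rings, see Puystjens and Hartwig \cite{PuHa} and Patr\'{\i}cio \cite{Patr}. We therefore claim no novelty for the algebra in Lemma \ref{lem:alg}. Our point is that, with $A^\sharp$ in place of $A^*$, arbitrary projections require no additional construction.

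Section \ref{sec:2} contains the definitions. In Section \ref{sec:3} we prove $(1)$ and $(2)$, as Theorems \ref{thm:fred} and \ref{thm:sigma}. We also deduce the accompanying results of \cite{Seil1} on spectral invariance and parameters, and determine what remains true without adjoints. Section \ref{sec:4} illustrates the construction in Boutet de Monvel's algebra.

\section{The abstract framework}\label{sec:2}

The notions of this section are those of \cite{Seil1}. Of the filtration and the Sobolev scale considered there, we need only the orders $0$ and $-\infty$ and the spaces of regularity $0$.

\subsection{Algebras of abstract pseudodifferential operators}\label{sec:2.1}

We are given a set of admissible pairs of data $\bfg=(g_0,g_1)$. Along with $\bfg$ it contains
 $$\bfg^{(-1)}=(g_1,g_0),\qquad \bfg_0=(g_0,g_0),\qquad \bfg_1=(g_1,g_1).$$
Each datum $g$ determines a Hilbert space $H(g)$. The algebra $L^\star$ consists of vector spaces $L^{-\infty}(\bfg)\subset L^0(\bfg)$ of bounded operators $H(g_0)\to H(g_1)$. It contains the identity operators and is closed under composition. The elements of $L^{-\infty}(\bfg)$ are called \emph{smoothing}, and a product with a smoothing factor is smoothing. We write $A\equiv B$ if $A-B$ is smoothing.

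An operator $A\in L^0(\bfg)$ is \emph{elliptic} if it has a \emph{parametrix}, i.e., a $B\in L^0(\bfg^{(-1)})$ with $BA\equiv1$ and $AB\equiv1$.

\begin{definition}
$L^\star$ has the \emph{Fredholm property} if all smoothing operators are compact and every $A\in L^0(\bfg)$ that is Fredholm from $H(g_0)$ to $H(g_1)$ is elliptic. It is \emph{$*$-closed} if the Hilbert space adjoint $A^*$ of every $A\in L^0(\bfg)$ lies in $L^0(\bfg^{(-1)})$.
\end{definition}

\begin{definition}\label{def:sigma}
$L^\star$ is a \emph{$\sigma$-algebra} if every $A\in L^0(\bfg)$ has principal symbols
 $$\sigma_\ell(A):\;E_\ell(g_0)\lra E_\ell(g_1),\qquad \ell=1,\ldots,n,$$
which are morphisms of Hilbert space bundles, subject to the following conditions:
\begin{itemize}
 \item[$(1)$] Each $\sigma_\ell$ respects sums and products.\footnote{Compatibility with sums is used in \cite{Seil1} and is listed explicitly in \cite[Section 3.1]{Seil2}.}
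 \item[$(2)$] Each $\sigma_\ell$ vanishes on smoothing operators.
 \item[$(3)$] The elliptic operators are those for which all $\sigma_\ell(A)$ are isomorphisms.
 \item[$(4)$] If $L^\star$ is $*$-closed, then $\sigma_\ell(A^*)$ is the fibrewise adjoint of $\sigma_\ell(A)$.
\end{itemize}
\end{definition}

The fibres may have infinite dimension. As in \cite{Seil1}, a morphism is an isomorphism when it is one in each fibre. Note that $\sigma_\ell(1)=1$, since $\sigma_\ell(1)$ is idempotent by $(1)$ and invertible by $(3)$.

\subsection{Operators of Toeplitz type}\label{sec:2.2}

By a projection we mean a bounded idempotent. For projections $P_j\in L^0(\bfg_j)$ and $\mu\in\{0,-\infty\}$ put
 $$T^\mu(\bfg,P_0,P_1)=\{A\in L^\mu(\bfg)\mid A=P_1AP_0\},\qquad H(g_j,P_j)=P_j\big(H(g_j)\big).$$
These classes make up $T^\star$. An element $A\in T^0(\bfg,P_0,P_1)$ is \emph{elliptic in $T^\star$} if there is a $B\in T^0(\bfg^{(-1)},P_1,P_0)$, again called a parametrix, with
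 $$BA\equiv P_0,\qquad AB\equiv P_1.$$
The two remainders then automatically lie in $T^{-\infty}(\bfg_j,P_j,P_j)$, $j=0,1$.

The Fredholm property of $T^\star$ refers to the restricted operators
\begin{equation}\label{eq:restr}
 A:\;H(g_0,P_0)\lra H(g_1,P_1).
\end{equation}
If $L^\star$ is a $\sigma$-algebra, the principal symbols in $T^\star$ are the restrictions
\begin{equation}\label{eq:symb}
 \sigma_\ell(A,P_0,P_1):\;\im\sigma_\ell(P_0)\lra\im\sigma_\ell(P_1)
\end{equation}
of the morphisms $\sigma_\ell(A)$.

\section{Ellipticity of operators of Toeplitz type}\label{sec:3}

\subsection{The construction of parametrices}\label{sec:3.1}

Recall that products, direct sums and Hilbert space adjoints of Fredholm operators are Fredholm, and likewise for isomorphisms. Closed subspaces carry the induced inner product.

\begin{lemma}\label{lem:hilbert}
Let $p_0,p_1$ be projections in Hilbert spaces $H_0,H_1$, let $a=p_1ap_0:H_0\to H_1$ be bounded, and put $a^\sharp=p_0a^*p_1$. If $a:\im p_0\to\im p_1$ is a Fredholm operator $[$an isomorphism$]$, then so are $a^\sharp:\im p_1\to\im p_0$ and
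 $$d_0=a^\sharp a+1-p_0:\;H_0\lra H_0,\qquad d_1=aa^\sharp+1-p_1:\;H_1\lra H_1.$$
\end{lemma}
\begin{proof}
The space $V=(\ker p_0)^\perp$ is a closed complement of $\ker p_0$, so $p_0:V\to\im p_0$ is an isomorphism. Hence $a=ap_0:V\to\im p_1$ is Fredholm. As $a$ vanishes on $\ker p_0$, the range of $a^*$ lies in $V$. The adjoint of $a:V\to\im p_1$ is therefore $a^*:\im p_1\to V$, and
 $$a^\sharp:\;\im p_1\xrightarrow{\;a^*\;}V\xrightarrow{\;p_0\;}\im p_0$$
is Fredholm. Finally, $d_j$ acts on $\im p_j$ as a product of $a$ and $a^\sharp$, and on $\ker p_j$ as the identity, so it is Fredholm. The same lines apply with ``isomorphism'' in place of ``Fredholm''.
\end{proof}

\begin{lemma}\label{lem:alg}
Let $A\in T^0(\bfg,P_0,P_1)$ and $A'\in T^0(\bfg^{(-1)},P_1,P_0)$. If
\begin{equation}\label{eq:D}
 D_0=A'A+1-P_0,\qquad D_1=AA'+1-P_1
\end{equation}
have parametrices $C_0,C_1$ in $L^\star$, then $B=P_0C_0A'$ is a parametrix of $A$ in $T^\star$.
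\end{lemma}
\begin{proof}
Both $B$ and $B'=A'C_1P_1$ belong to $T^0(\bfg^{(-1)},P_1,P_0)$, and
\begin{equation}\label{eq:par}
 BA=P_0C_0D_0P_0\equiv P_0,\qquad AB'=P_1D_1C_1P_1\equiv P_1.
\end{equation}
Thus $B\equiv BAB'\equiv B'$, which gives $AB\equiv P_1$.
\end{proof}

When $L^\star$ is $*$-closed, $D_0$ and $D_1$ will always be formed with
 $$A'=A^\sharp=P_0A^*P_1\in T^0(\bfg^{(-1)},P_1,P_0).$$

\subsection{The Fredholm property}\label{sec:3.2}

We can now prove the first part of the main result, \cite[Theorem 3.7]{Seil1}.

\begin{theorem}\label{thm:fred}
For a $*$-closed algebra $L^\star$, the Fredholm property passes from $L^\star$ to $T^\star$.
\end{theorem}
\begin{proof}
Smoothing operators stay compact under restriction to closed subspaces. If \eqref{eq:restr} is Fredholm, then $D_0$ and $D_1$ are Fredholm by Lemma \ref{lem:hilbert}, hence elliptic in $L^\star$. By Lemma \ref{lem:alg}, $A$ is elliptic in $T^\star$.
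\end{proof}

Conversely, if $A$ is elliptic in $T^\star$, then \eqref{eq:restr} is invertible modulo compact operators and so is Fredholm. Spectral invariance follows by the standard argument, the same as in \cite[Theorem 3.9]{Seil1}.

\begin{corollary}\label{cor:spectral}
Let $L^\star$ be $*$-closed with the Fredholm property. Suppose that every product $RXR'$ with $R,R'$ smoothing and $X$ bounded is smoothing. If $A\in T^0(\bfg,P_0,P_1)$ and \eqref{eq:restr} is an isomorphism, there is an $X\in T^0(\bfg^{(-1)},P_1,P_0)$ with $XA=P_0$ and $AX=P_1$.
\end{corollary}
\begin{proof}
Let $X:H(g_1)\to H(g_0)$ be $P_1$ followed by the inverse of \eqref{eq:restr}. Then $X=P_0XP_1$, $XA=P_0$ and $AX=P_1$. Take a parametrix $B$ from Theorem \ref{thm:fred} and put $R_0=P_0-BA$, $R_1=P_1-AB$. From $R_0X=X-B=XR_1$ we obtain
 $$X=B+R_0B+R_0XR_1,$$
and each term on the right lies in $L^0(\bfg^{(-1)})$.
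\end{proof}

\subsection{Principal symbols}\label{sec:3.3}

The second part of the main result is \cite[Theorem 3.12]{Seil1}. The Fredholm property is not assumed here.

\begin{theorem}\label{thm:sigma}
If $L^\star$ is a $*$-closed $\sigma$-algebra, the symbols \eqref{eq:symb} make $T^\star$ a $\sigma$-algebra. In particular, $A\in T^0(\bfg,P_0,P_1)$ is elliptic in $T^\star$ if, and only if, all $\sigma_\ell(A,P_0,P_1)$ are isomorphisms.
\end{theorem}
\begin{proof}
Conditions $(1)$, $(2)$ and $(4)$ of Definition \ref{def:sigma} survive restriction.\footnote{As for $(4)$: an operator $A^\dagger\in T^0(\bfg^{(-1)},P_1,P_0)$ restricts to the adjoint of \eqref{eq:restr} exactly when $P_0^*A^\dagger=A^*P_1$. Applying $\sigma_\ell$ gives the same relation in each fibre.} Hence the symbols of a parametrix invert the $\sigma_\ell(A,P_0,P_1)$.

Conversely, let these be isomorphisms. In each fibre apply Lemma \ref{lem:hilbert} to $a=\sigma_\ell(A)$ and $p_j=\sigma_\ell(P_j)$. It shows that $\sigma_\ell(D_j)=d_j$ is an isomorphism. So $D_0$ and $D_1$ are elliptic in $L^\star$, and Lemma \ref{lem:alg} gives a parametrix of $A$.
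\end{proof}

\begin{remark}
The one-sided statement noted after \cite[Theorem 3.12]{Seil1} follows too. In the proof of Lemma \ref{lem:hilbert} write $q=p_0|_V:V\to\im p_0$ and $t=a|_V:V\to\im p_1$. Then $d_0=q\,t^*t\,q^{-1}$ on $\im p_0$ and $d_1=tt^*$ on $\im p_1$. Thus $D_0$ is elliptic if the symbols \eqref{eq:symb} are fibrewise injective with closed range, and $D_1$ is elliptic if they are fibrewise surjective. The corresponding half of \eqref{eq:par} gives a left- or right-parametrix.
\end{remark}

\subsection{Operators with a parameter}\label{sec:3.4}

Suppose that the elements of the algebra are families $A(\lambda)$, $\lambda\in\Lambda$, where $\Lambda$ is a Euclidean space or a sector in the plane. All operations are taken pointwise, and the projections may depend on $\lambda$. Following \cite{Seil1}, call $L^\star(\Lambda)$ \emph{inverse-closed} if, for each smoothing family $R$ on a space $H(g)$, there is a smoothing family $S$ such that $1+S(\lambda)$ inverts $1+R(\lambda)$ for large $|\lambda|$. For $T^\star(\Lambda)$ one replaces $1$ by the projection $P$ and requires $R=PRP$, $S=PSP$. We recover \cite[Theorem 3.18]{Seil1}.

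\begin{corollary}
Let $L^\star(\Lambda)$ be a $*$-closed $\sigma$-algebra. Then $T^\star(\Lambda)$ is a $\sigma$-algebra, and it is inverse-closed if $L^\star(\Lambda)$ is.
\end{corollary}
\begin{proof}
Lemma \ref{lem:alg} is purely algebraic, and the proof of Theorem \ref{thm:sigma} applies Lemma \ref{lem:hilbert} only to symbols. That proof is therefore valid for families. If $R=PRP$, then $P$ commutes with $1+R$. Wherever $1+S$ inverts $1+R$, both products of $P+R=P(1+R)P$ and $P+PSP=P(1+S)P$ thus equal $P$.
\end{proof}

\subsection{Algebras without adjoints}\label{sec:3.5}

In Theorem \ref{thm:fred} the adjoint served only to supply some Fredholm operator in the opposite direction. This is exactly what is needed. In the next statement the $H(g)$ may be Banach spaces.

\begin{proposition}
Let $L^\star$ have the Fredholm property and let $A\in T^0(\bfg,P_0,P_1)$. The following are equivalent:
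\begin{itemize}
 \item[$($a$)$] $A$ is elliptic in $T^\star$.
 \item[$($b$)$] The operator \eqref{eq:restr} is Fredholm, and some $A'\in T^0(\bfg^{(-1)},P_1,P_0)$ is Fredholm from $H(g_1,P_1)$ to $H(g_0,P_0)$.
\end{itemize}
\end{proposition}
\begin{proof}
Given $($a$)$, let $A'$ be a parametrix. The restrictions of $A$ and $A'$ are inverse to each other modulo compact operators, hence Fredholm. Given $($b$)$, the operators \eqref{eq:D} are block-diagonal with Fredholm blocks. They are therefore elliptic in $L^\star$, and Lemma \ref{lem:alg} applies.
\end{proof}

\begin{example}
The second condition in $($b$)$ cannot be omitted. Take a single datum with $H(g)=\ell^2\oplus\ell^2$. Let $L^0$ consist of the upper triangular $2\times2$ matrices with scalar entries, and let $L^{-\infty}=\{0\}$. A Fredholm element has non-zero diagonal entries and is invertible in $L^0$, so the Fredholm property holds. For
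 $$P_0=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
   P_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
   A=\begin{pmatrix}0&1\\0&0\end{pmatrix}$$
the map \eqref{eq:restr} is an isomorphism. Yet $A$ has no parametrix, because $P_0L^0P_1=\{0\}$.
\end{example}

\section{Boundary value problems}\label{sec:4}

Let $M$ be a compact Riemannian manifold with smooth boundary. A datum is a pair $g=(E,J)$ of hermitian vector bundles over $M$ and $\partial M$, and
 $$H(g)=L^2(M,E)\oplus L^2(\partial M,J).$$
Let $L^0(\bfg)$ and $L^{-\infty}(\bfg)$ be the classical Boutet de Monvel operators of type $0$ and of order $0$ and $-\infty$, respectively. Denote by $\sigma_\psi$ the homogeneous principal symbol and by $\sigma_\partial$ the principal boundary symbol, acting in $L^2$-spaces on the half-axis. It is known that $L^\star$ is $*$-closed, has the Fredholm property, and is a $\sigma$-algebra for $(\sigma_\psi,\sigma_\partial)$; see \cite{Bout}, \cite{ReSc}. Theorems \ref{thm:fred} and \ref{thm:sigma} now give the zero-order statement to which \cite[Section 6.3]{Seil1} reduces problems of arbitrary order.

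\begin{corollary}
For projections $\calP_j\in L^0(\bfg_j)$ and $\calA\in T^0(\bfg,\calP_0,\calP_1)$ the following are equivalent:
\begin{itemize}
 \item[$($a$)$] $\calA$ is elliptic in $T^\star$.
 \item[$($b$)$] $\calA:H(g_0,\calP_0)\to H(g_1,\calP_1)$ is Fredholm.
 \item[$($c$)$] $\sigma_\psi(\calA,\calP_0,\calP_1)$ and $\sigma_\partial(\calA,\calP_0,\calP_1)$ are isomorphisms.
\end{itemize}
In this case $\calP_0\calA^*\calA+1-\calP_0$ is elliptic in Boutet de Monvel's algebra. If $\calC$ is any parametrix of it, then $\calP_0\,\calC\,\calP_0\calA^*\calP_1$ is a parametrix of $\calA$.
\end{corollary}

\begin{small}
\begin{thebibliography}{BNSS26}

\bibitem[BNSS26]{BNSS}
A.~Baldare, V.~E.~Nazaikinskii, A.~Yu.~Savin, E.~Schrohe,
\emph{$C^*$-algebras of transmission problems and elliptic boundary value problems with shift operators},
arXiv:2605.26593.

\bibitem[Bo71]{Bout}
L.~Boutet de Monvel,
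\emph{Boundary problems for pseudo-differential operators},
Acta Math. \textbf{126} (1971), 11--51.

\bibitem[Ca17]{Cama}
M.~C.~C\^amara,
\emph{Toeplitz operators and Wiener-Hopf factorisation: an introduction},
arXiv:1710.11572.

\bibitem[Pa01]{Patr}
P.~Patr\'{\i}cio,
\emph{The Moore-Penrose inverse of von Neumann regular matrices over a ring},
Linear Algebra Appl. \textbf{332--334} (2001), 469--483.

\bibitem[PH97]{PuHa}
R.~Puystjens, R.~E.~Hartwig,
\emph{The group inverse of a companion matrix},
Linear and Multilinear Algebra \textbf{43} (1997), 137--150.

\bibitem[RS82]{ReSc}
S.~Rempel, B.-W.~Schulze,
\emph{Index Theory of Elliptic Boundary Problems},
Akademie-Verlag, Berlin, 1982.

\bibitem[Sc01]{Schu}
B.-W.~Schulze,
\emph{An algebra of boundary value problems not requiring Shapiro-Lopatinskij conditions},
J. Funct. Anal. \textbf{179} (2001), 374--408.

\bibitem[SS15]{ScSe}
B.-W.~Schulze, J.~Seiler,
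\emph{Elliptic complexes on manifolds with boundary},
arXiv:1510.02455.

\bibitem[Se11]{Seil1}
J.~Seiler,
\emph{Ellipticity in pseudodifferential algebras of Toeplitz type},
arXiv:1108.3985; J. Funct. Anal. \textbf{263} (2012), 1408--1434. Statements are numbered as in the arXiv version.

\bibitem[Se12]{Seil2}
J.~Seiler,
\emph{Parameter-dependent pseudodifferential operators of Toeplitz type},
arXiv:1202.4574.

\bibitem[Se24]{Seil3}
J.~Seiler,
\emph{Calculus for parametric boundary problems with global projection conditions},
arXiv:2410.12615.

\end{thebibliography}
\end{small}

\end{document}
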